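# Extending minimal vertex covers is hard on cubic planar bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem Ext VC asks whether a vertex set $U$ of a graph is contained in an inclusion-minimal vertex cover. Casel et al. proved it NP-complete on cubic bipartite graphs and on subcubic planar bipartite graphs, and left the cubic planar bipartite case open. We settle this case in a strong form. The problem is NP-complete on one explicit sequence of 3-connected cubic planar bipartite graphs, with an ETH-tight lower bound. More generally, every 2-connected cubic plane graph with boundedly many non-hexagonal faces can encode every 3-CNF formula of size proportional to its treewidth, by the choice of $U$ alone. On 3-connected cubic planar bipartite graphs, the problem stays hard when $U$ is a maximal independent set. We also show that the known 2-approximation for the optimization version on bipartite graphs is optimal unless P = NP.

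## 1. Introduction

An instance of **Ext VC** is a graph $G$ and a set $U\subseteq V(G)$. The question is whether some inclusion-minimal vertex cover contains $U$. Equivalently, it asks whether some maximal independent set avoids $U$. Replacing $U$ by its complement gives the problem **Ext IS**, so our results on Ext VC transfer to it. The problem **Max Ext VC** asks for a minimal vertex cover $S$ maximizing $|S\cap U|$.

### Previous results

Ext VC is known to be NP-complete on:

- cubic planar graphs (Bazgan, Brankovic, Casel and Fernau [2]);
- cubic bipartite graphs (Casel, Fernau, Khosravian Ghadikolaei, Monnot and Sikora [4, Theorem 2]);
- planar bipartite graphs of maximum degree three [4, Theorem 3].

The authors of [4] pose the strengthening to cubic planar bipartite graphs as a challenge. I know of no later resolution.

They also note that Ext VC is solvable in time $2^{O(\mathrm{tw}(G))}n^{O(1)}$, and hence in time $2^{O(\sqrt n)}$ on planar graphs. The latter bound is optimal for general planar graphs under the Exponential Time Hypothesis (ETH). For Max Ext VC on bipartite graphs they give a 2-approximation, with no matching lower bound.

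### New results

A *Barnette graph* is a 3-connected cubic planar bipartite graph. Let $B_r$ be the ball of radius $r$ about a vertex of the infinite honeycomb graph. Our main theorem shows that the graph can be prescribed in advance.

**Theorem 1.** There are absolute constants $C\in\mathbb N$ and $c>0$ with the following properties.

**(a)** Given a 3-CNF formula $\varphi$ with $m$ clauses, one can compute in polynomial time a set $U_\varphi\subseteq V(B_{Cm})$ such that, for **every** subcubic graph $G$ containing $B_{Cm}$ as a subgraph, $(G,U_\varphi)$ is a yes-instance if and only if $\varphi$ is satisfiable.

**(b)** Let $G$ be **any** 2-connected cubic plane graph, and let $s$ be its number of non-hexagonal faces. Given $G$ and a 3-CNF formula $\varphi$ with at most $c\cdot\mathrm{tw}(G)/\sqrt s$ clauses, one can compute in polynomial time a set $U$ such that $(G,U)$ is a yes-instance if and only if $\varphi$ is satisfiable.

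Euler's formula gives $\sum_f(6-|f|)=12$, summed over the faces of $G$. Thus $s\ge1$ always, and $s\le12$ if all faces have length at most six.

Subdivide each face of the octahedron regularly into $k^2$ triangles, and let $O_k$ be the planar dual. This is a Barnette graph on $8k^2$ vertices, with six quadrilateral faces and all other faces hexagonal. The same construction on the icosahedron gives a fullerene $F_k$ on $20k^2$ vertices.

**Corollary 2.** Ext VC is NP-complete on cubic planar bipartite graphs, and even on the single sequence $(O_k)$. Under ETH it has no $2^{o(\sqrt n)}$-time algorithm on this sequence. Both statements also hold for the fullerenes $(F_k)$.

The instances of Theorem 1 have edges inside $U$ and vertices outside $N[U]$, both of which the reduction rules of [4] delete. Neither feature is needed for hardness.

**Theorem 3.** Ext VC is NP-complete on Barnette graphs even if $U$ is independent and every vertex outside $U$ has one or two neighbours in $U$. Under ETH these instances admit no $2^{o(\sqrt n)}$-time algorithm.

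None of the reduction rules of [4] applies to such an instance. In particular, given a maximal independent set of a Barnette graph, it is NP-complete to decide whether there is a second one disjoint from it.

Finally, we determine the approximability of Max Ext VC on bipartite and $k$-partite graphs.

**Theorem 4.** Fix $k\ge2$. On graphs given with a proper $k$-colouring, Max Ext VC has a polynomial-time $k$-approximation, and it is NP-hard to approximate within $k-\varepsilon$ for every $\varepsilon>0$. In particular, the 2-approximation of [4] is optimal unless P = NP.

### Method

We transmit truth values along paths on which every third vertex lies in $U$, a pattern already present in the gadgets of [4]. A prescribed host graph creates two difficulties. The path lengths must be controlled modulo three, and the host's extra neighbours of $U$ must be made useless. We solve both by constructing a subdivision that has prescribed lengths modulo three and preserves all honeycomb distances up to five.

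## 2. Preliminaries

A *witness* for $(G,U)$ is an independent set $I\subseteq V(G)\setminus U$ such that every vertex of $U$ has a neighbour in $I$. A maximal independent set avoiding $U$ is a witness. Conversely, any maximal independent set containing a witness avoids $U$. So $(G,U)$ is a yes-instance exactly when it has a witness, and the answer depends only on $U$ and $G[N[U]]$ (compare [4, Theorem 1]). The problem is clearly in NP.

All formulas are in CNF, with clauses of one to three literals on distinct variables. Under ETH, satisfiability of such formulas with $m$ clauses cannot be decided in time $2^{o(m)}$ [5].

Let $e_0,e_1,e_2$ be the unit vectors of $\mathbb Z^3$, with indices modulo 3. The *honeycomb* $\Lambda$ has as vertices the points of $\mathbb Z^3$ with coordinate sum 0 or 1. Each $v$ of sum 0 is adjacent to $v+e_0$, $v+e_1$ and $v+e_2$. If $\omega$ is a primitive cube root of unity, the map

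$$\pi(v)=v_0+v_1\omega+v_2\omega^2$$

draws $\Lambda$ as the tiling of $\mathbb C$ by regular hexagons of side 1. The graph $B_r$ is induced by the vertices at graph distance at most $r$ from $0$.

We use three elementary facts.

- **(H1)** $\Lambda$ is cubic and bipartite, has girth six, and each of its 6-cycles bounds a tile.
- **(H2)** A walk that uses no $e_i$ with both signs is a shortest path. Indeed, its length equals the $\ell_1$-distance between its ends.
- **(H3)** $\Lambda$ has no 8-cycle. In an 8-cycle each index would occur an even number of times, so some index would occur at least four times. Consecutive steps have different indices and opposite signs. That index would therefore always occur with the same sign, which is impossible in a closed walk.

## 3. Encoding a formula in the honeycomb

### 3.1 Layout

The first lemma is standard in substance. It combines Lichtenstein's crossover [6] with the usual cycle of implications [8], in the manner of the Grid Embedded SAT problem of de Berg et al. [3].

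**Lemma 5.** From a formula $\varphi$ with $m$ clauses one can compute in polynomial time:

- an equisatisfiable formula $\psi$ in which each variable occurs two or three times, exactly once positively;
- a subgraph $M\subseteq B_{O(m)}$ that is a subdivision of the variable–clause incidence graph of $\psi$.

*Proof.* Lichtenstein's crossover is a fixed formula with four distinguished variables $a,b,a',b'$. Its incidence graph can be drawn without crossings in a disc, with these variables on the boundary in this cyclic order. An assignment to them extends to a satisfying assignment exactly when $a=a'$ and $b=b'$.

Let $\varphi$ have variables $x_1,\dots,x_\nu$, where $\nu\le3m$, and clauses $C_1,\dots,C_m$. Take a $\nu\times m$ array of unit squares, with rows numbered upwards. In cell $(i,j)$ put a crossover with $a_{ij},b_{ij},a'_{ij},b'_{ij}$ facing west, south, east and north. Add the following clauses:

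- two clauses expressing $a_{ij}=a'_{i,j-1}$, for $j>1$;
- the clause $\neg b_{ij}\vee b'_{i-1,j}\vee\ell_{ij}$;
- the unit clause $b'_{\nu j}$ in the top cell of each column.

Here $\ell_{ij}$ is $a_{ij}$ if $x_i\in C_j$, is $\neg a_{ij}$ if $\neg x_i\in C_j$, and is omitted otherwise. The term $b'_{0j}$ is also omitted.

Row $i$ carries a single truth value for $x_i$. The constraints of column $j$ can be met exactly when these values satisfy $C_j$. So the new formula is equisatisfiable with $\varphi$. Its incidence graph is drawn without crossings, with two edges between horizontally adjacent cells and one between vertically adjacent cells.

Replace each variable having $d$ occurrences by $\max(d,2)$ copies on a small circle, joined by a cycle of implications. Give the original occurrences to distinct copies, in their cyclic order. This preserves planarity and satisfiability. Each copy occurs two or three times, with both signs. Negating the copies that have two positive occurrences gives $\psi$.

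The drawing has only boundedly many cell types. Since the graph is subcubic, each type can be redrawn once and for all using axis-parallel segments with rational endpoints, with edges crossing the sides at fixed points. Clearing denominators gives a subdivision of the incidence graph in an $O(m)\times O(m)$ square grid.

Finally, contracting all edges of direction $e_2$ turns $\Lambda$ into the square grid. Undoing these contractions turns a subcubic subgraph of the grid into a subdivision of it in $\Lambda$. We keep a restored edge only when both its ends are used. This gives $M$. ∎

### 3.2 Prescribing lengths without creating shortcuts

**Lemma 6.** Let $r\ge1$, let $M\subseteq B_r$ have no isolated vertices, and prescribe a residue modulo 3 for each edge of $M$. One can compute in polynomial time a subdivision $H\subseteq B_{O(r)}$ of $M$ such that:

1. each edge becomes a path of length at least 121, and this length has the prescribed residue;
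2. if $u,u'\in V(H)$ and $d_\Lambda(u,u')\le5$, then $d_H(u,u')=d_\Lambda(u,u')$.

*Proof.* Define a linear map by $\Phi(e_i)=e_i+60(e_i-e_{i+1})$. It preserves coordinate sums, and

$$\pi\circ\Phi=\lambda\pi,\qquad\text{where }\lambda=61-60\omega\text{ and }|\lambda|>100.$$

For an edge $f=\{v,v+e_i\}$ of $M$, let $S_f$ be the segment from $\lambda\pi(v)$ to $\lambda\pi(v+e_i)$. These segments are edges of a regular hexagonal tiling of side $|\lambda|$.

Consider the two-step sequences

$$\alpha=(+e_i,-e_{i+1}),\qquad \beta=(+e_i,-e_{i+2}),\qquad \gamma=(+e_{i+2},-e_{i+1}).$$

Choose $q\in\{0,1,2\}$ so that $121+2q$ has the residue prescribed for $f$. Let $P_f$ be the walk from $\Phi(v)$ with steps

$$\alpha^{20}\,\beta^{q}\,\alpha^{20-q}\,\gamma^{q}\,\alpha^{20}\,(+e_i).$$

The signs alternate, so this is a walk in $\Lambda$. It has length $121+2q$. One $\beta$ and one $\gamma$ together have the displacement of one $\alpha$, so the walk ends at $\Phi(v+e_i)$. Let $H$ be the union of these walks. It lies in $B_{O(r)}$.

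*Two positions on the same walk.* If the subwalk between them does not contain both $-e_{i+2}$ and $+e_{i+2}$, it is a shortest path by (H2). Otherwise it contains $\alpha^{18}$. Coordinate $i$ never decreases, so its ends are then at distance at least 18. Hence $P_f$ is a path, and property 2 holds for pairs of its vertices.

*Vertices on different walks.* For $u\in P_f$, let $t(u)\in\{0,\dots,60\}$ count the pairs $\alpha$ and $\gamma$ completed on reaching $u$. Then

$$u=\Phi(v)+t(u)(e_i-e_{i+1})+w,\qquad \|w\|_1\le5.$$

So $\pi(u)$ is within Euclidean distance 6 of the point at fraction $t(u)/60$ along $S_f$. Call that point the *reference point* of $u$.

Suppose $u\in P_f$ and $u'\in P_{f'}$, with $f\ne f'$ and $d_\Lambda(u,u')\le5$. Their reference points are at distance at most 17. Disjoint edges of the large tiling are more than 100 apart, so $S_f$ and $S_{f'}$ share an end. They meet at $120^\circ$, so both reference points are within 17 of that end. The edges $f,f'$ have different directions, which we may take to be $e_i$ and $e_{i+1}$.

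If the common end of $f,f'$ has sum 0, then $t(u),t(u')\le10$. Both vertices lie in the initial parts $\alpha^{20}$. The walk in $H$ from $u$ through the common end to $u'$ uses only $-e_i$, $+e_{i+1}$ and $-e_{i+2}$.

If the common end has sum 1, then $t(u),t(u')\ge50$. Both vertices lie in the final parts $\alpha^{20}$ or at the common end. The corresponding walk uses only $+e_i$, $-e_{i+1}$ and $+e_{i+2}$.

In both cases this walk is a shortest path by (H2), which proves property 2. Taking $u=u'$ shows that different paths meet only at common ends. Thus $H$ is a subdivision of $M$. ∎

### 3.3 The instance inside $H$

Apply Lemma 6 to the graph $M$ of Lemma 5. Each occurrence of a variable $x$ in a clause $K$ of $\psi$ becomes a path

$$K=p_0,p_1,\dots,p_\ell=x.$$

Choose the residues so that $\ell\equiv1\pmod3$ for positive occurrences and $\ell\equiv2\pmod3$ for negative ones. Let $U_0$ consist of the vertices $p_j$ with $j\equiv0\pmod3$, over all these paths.

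By Lemma 6, $H$ is an induced subgraph of $\Lambda$ with no cycle of length at most 10.

**Lemma 7.**

(a) $(H,U_0)$ has a witness if and only if $\psi$ is satisfiable.

(b) $U_0$ is independent, and every other vertex of $H$ has exactly one neighbour in $U_0$.

(c) No two vertices of $U_0$ are at distance five in $H$.

*Proof.* (a) Let $I$ be a witness, and set $x$ true exactly when $x\in I$. Each clause vertex $K$ has a neighbour $p_1\in I$ on one of its paths. Consider that path. If $p_j\in I$, with $j\equiv1$ and $j+3\le\ell$, then $p_{j+1}\notin I$. The vertex $p_{j+2}\in U_0$ has degree two in $H$, so $p_{j+3}\in I$. By induction, $I$ contains every $p_j$ with $j\equiv1$.

For a positive occurrence this gives $x\in I$. For a negative occurrence it gives $p_{\ell-1}\in I$, so $x\notin I$. In either case $K$ is satisfied.

Conversely, take a satisfying assignment. On the path of a true literal select the $p_j$ with $j\equiv1$. On the path of a false literal select those with $j\equiv2$. Every path ending at $x$ selects $x$ exactly when $x$ is true, so the selections agree and form an independent set avoiding $U_0$. Each internal $p_j\in U_0$ has a selected neighbour. Each clause vertex has one on the path of a true literal.

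(b) Independence is clear, as is the claim for internal path vertices. A variable vertex has a neighbour in $U_0$ precisely on the path of its unique positive occurrence.

(c) Consider a path of $H$ whose ends, and no other vertices, lie in $U_0$. If it avoids the variable vertices, it has length 3. If it passes through a variable vertex, it has length $1+2$ or $2+2$, because only one occurrence is positive. Five is not a sum of threes and fours. ∎

### 3.4 Disabling the extra neighbours

Let $Z=N_\Lambda(U_0)\setminus V(H)$.

**Lemma 8.** Every $z\in Z$ has exactly one neighbour in $H$. Moreover, there is an independent set $D$ such that every $z\in Z$ has a neighbour in $D$, and every vertex of $D$ is at distance at least two from $H$.

*Proof.* Suppose $z$ has two neighbours in $H$. By property 2 of Lemma 6 they also have a common neighbour in $H$. This gives a 4-cycle, contrary to (H1). So the neighbours of $z$ are one vertex $u\in U_0$ and two vertices $d_1,d_2\notin V(H)$.

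We claim that one of $d_1,d_2$ has no neighbour in $H$. Suppose instead that each $d_j$ has a neighbour $h_j\in V(H)$. By (H1), $d_\Lambda(u,h_j)=3$. Hence $H$ contains a $u$–$h_j$ path $Q_j$ of length three, which forms a 6-cycle with $u,z,d_j,h_j$.

These two distinct 6-cycles bound the two tiles at the edge $uz$, so they meet only in that edge. Therefore $Q_1\cup Q_2$ is an $h_1$–$h_2$ path of length six in $H$. However, the walk $h_1,d_1,z,d_2,h_2$ has length four, so $H$ also contains an $h_1$–$h_2$ path of length at most four. Then $H$ has a cycle of length at most 10, a contradiction.

Choose $d(z)\in\{d_1,d_2\}$ with no neighbour in $H$, and put $D=\{d(z):z\in Z\}$. Note that $D\cap Z=\emptyset$.

It remains to prove that $D$ is independent. Suppose $d(z)$ and $d(z')$ are adjacent, and let $u,u'\in U_0$ be the neighbours of $z,z'$ in $H$. The walk

$$u,\ z,\ d(z),\ d(z'),\ z',\ u'$$

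never backtracks, since $V(H)$, $Z$ and $D$ are pairwise disjoint. As the girth is six, it is a path. By bipartiteness, $d_\Lambda(u,u')\in\{1,3,5\}$. This distance equals $d_H(u,u')$, so Lemma 7(b,c) forces it to be 3. A $u$–$u'$ path of length three in $H$ is internally disjoint from the displayed path. Together they form an 8-cycle, contrary to (H3). ∎

**Proof of Theorem 1(a).** Put $U_\varphi=U_0\cup Z$.

If $I$ is a witness for $(H,U_0)$, then $I\cup D$ is a witness for $(\Lambda,U_\varphi)$. Conversely, a witness $J$ for $(\Lambda,U_\varphi)$ avoids $Z$, so $J\cap V(H)$ is a witness for $(H,U_0)$. By Lemmas 5 and 7, $(\Lambda,U_\varphi)$ has a witness exactly when $\varphi$ is satisfiable.

Choose the constant $C$ so that $V(H)\cup Z\subseteq V(B_{Cm-2})$. Every vertex of $B_{Cm-1}$ already has degree three in $B_{Cm}$, so it has no further neighbour in a subcubic supergraph $G$. Thus $N[U_\varphi]$ is the same set, and induces the same graph, in $G$ and in $\Lambda$. ∎

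## 4. Finding a honeycomb ball

We use the planar grid theorem of Robertson, Seymour and Thomas [7]: a planar graph of treewidth $t$ has a grid minor of side $\Omega(t)$. Since walls are subcubic, such a graph contains a subdivided wall with $\Omega(t)$ rows and columns. We need an unsubdivided piece of honeycomb, which the next lemma supplies.

**Lemma 9.** There is a constant $C'$ with the following property. Let $G$ be a 2-connected cubic plane graph with $s$ non-hexagonal faces, and let $r\ge1$ be an integer. If $\mathrm{tw}(G)\ge C'r\sqrt s$, then $G$ contains a copy of $B_r$, and one can be found in polynomial time.

*Proof.* Regard $G$ as drawn on the sphere, and take a subdivided wall with $\Omega(C'r\sqrt s)$ rows and columns. It is a subdivision of a 3-connected planar graph, so by Whitney's theorem its embedding is the standard one.

Cut out $s+1$ subwalls, each with $\Omega(C'r)$ rows and columns, whose perimeters bound disjoint closed discs. One of these discs, $\Delta$, contains only hexagonal faces of $G$. Let $p$ be a central vertex of its subwall. The subwall has $\Omega(C'r)$ disjoint concentric cycles around $p$. So for $C'$ large enough, every vertex on $\partial\Delta$ is at graph distance at least $4(r+1)$ from $p$.

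Give each face in $\Delta$ the metric of a regular hexagon of side 1. We claim that every curve in $\Delta$ from $p$ to $\partial\Delta$ has length at least $r+1$.

To see this, put $g(v)=d_G(p,v)$ at the vertices. At the centre of each hexagon, let $g$ be the average over its corners. Extend $g$ linearly over the six equilateral triangles of each hexagon. On each triangle the values differ by at most 3, and the triangle has width at least $\sqrt3/2$ in every direction. So the gradient of $g$ has norm less than 4. Since $g(p)=0$ and $g\ge4(r+1)$ on $\partial\Delta$, the claim follows.

The interior $\Delta^\circ$ is simply connected. It is also locally Euclidean, because three angles of $120^\circ$ meet at every interior vertex. It therefore has a developing map, that is, a local isometry $\delta:\Delta^\circ\to\mathbb C$. Normalize $\delta$ so that $\delta(p)=0$ and one hexagon at $p$ maps to a tile of $\pi(\Lambda)$. Adjacent hexagons then map to adjacent tiles, so every hexagon maps to a tile. Thus a point of $\Delta^\circ$ is a vertex, or lies on an edge, exactly when its image does.

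By the claim, straight rays from $p$ can be continued inside $\Delta^\circ$ to any length less than $r+1$. For $|\zeta|<r+1$, let $E(\zeta)$ be the end of the ray whose image under $\delta$ is the segment $[0,\zeta]$. This is the exponential map at $p$. It is continuous and satisfies $\delta\circ E=\mathrm{id}$. Hence $E$ is injective and takes vertices to vertices and edges to edges. As $\pi(B_r)$ lies in the disc $|\zeta|\le r$, we obtain a copy of $B_r$ in $G$.

This copy either preserves the cyclic order of edges at every vertex or reverses it at every vertex. It is therefore determined by the images of the three edges at $0$. There are $O(|V(G)|)$ choices, and each can be tested in polynomial time. ∎

**Proof of Theorem 1(b).** Take $c=1/(CC')$. Lemma 9 finds $B_{Cm}$ in $G$, and part (a) applies. ∎

**Proof of Corollary 2.** The graph $O_k$ is the dual of a simple triangulation with all degrees 4 or 6, so it is a Barnette graph. The part dual to one subdivided octahedron face is a triangular piece of honeycomb of side $k$. It contains $B_{Cm}$ for a suitable $k=O(m)$.

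Theorem 1(a) therefore reduces satisfiability with $m$ clauses to Ext VC on $O_k$, which has $n=O(m^2)$ vertices. This proves NP-hardness. A $2^{o(\sqrt n)}$-time algorithm would decide satisfiability in time $2^{o(m)}$, contrary to ETH. The same reduction works for $F_k$. ∎

## 5. When $U$ is a maximal independent set

We use a standard substitution. Take two Barnette graphs, delete one vertex from each, and join the two triples of former neighbours by any perfect matching. The result is again a Barnette graph. Indeed, gluing along a 3-edge-cut in this way preserves cubicity and 3-connectivity. For planarity and bipartiteness we may reflect one drawing and swap the colours of one graph.

A *gadget* is a Barnette graph with one vertex deleted. The three former neighbours of that vertex are its *terminals*. The *$h$-prism* consists of cycles $x_0\dots x_{h-1}$ and $y_0\dots y_{h-1}$ together with the edges $x_iy_i$. It is a Barnette graph for even $h\ge4$.

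### The blocking gadget $X$

In the 6-prism, replace the edge $y_0y_1$ by the path $y_0w_0w_1y_1$. Replace $y_4y_5$ by the path $y_4w_4w_5y_5$. Add the edges $w_0w_5$ and $w_1w_4$.

The new edges are non-crossing chords of one face, so the graph is planar. It is bipartite: colour $x_i$ and $w_i$ by the parity of $i$, and $y_i$ by the opposite parity. It is cubic and 3-connected, since it arises by twice subdividing two distinct edges and joining the new vertices.

Delete $w_0$ to obtain $X$, with terminals $y_0,w_1,w_5$. Put $U_X=\{x_1,x_5,y_3,w_4\}$. The neighbourhoods of these vertices are

$$N(x_1)=\{x_0,x_2,y_1\},\qquad N(x_5)=\{x_0,x_4,y_5\},$$
$$N(y_3)=\{y_2,y_4,x_3\},\qquad N(w_4)=\{y_4,w_1,w_5\}.$$

The gadget has three properties.

- **(X1)** $U_X$ is independent and contains no terminal. The vertex $y_0$ has no neighbour in $U_X$. Every other vertex outside $U_X$ has one or two.
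- **(X2)** $\{x_0,y_4\}$ is a witness for $(X,U_X)$ containing no terminal.
- **(X3)** No witness for $(X,U_X)$ contains $y_0$.

The first two can be read from the lists. For (X3), suppose a witness $I$ contains $y_0$. Then $x_0,y_5\notin I$, so $x_5$ forces $x_4\in I$. Hence $x_3,y_4\notin I$, so $y_3$ forces $y_2\in I$. Hence $x_2,y_1\notin I$. Now $x_1$ has no neighbour in $I$, a contradiction.

### The neutral gadget $Y$

Delete $y_0$ from the 8-prism to obtain $Y$, with terminals $x_0,y_1,y_7$. Put $U_Y=\{x_1,y_2,x_4,y_6,x_7\}$. The neighbourhoods of these vertices are, in order,

$$\{x_0,x_2,y_1\},\quad \{y_1,y_3,x_2\},\quad \{x_3,x_5,y_4\},\quad \{y_5,y_7,x_6\},\quad \{x_6,x_0,y_7\}.$$

From these lists we get:

- **(Y1)** $U_Y$ is independent and contains no terminal. Every other vertex has one or two neighbours in $U_Y$.
- **(Y2)** $\{x_2,y_4,x_6\}$ is a witness for $(Y,U_Y)$ containing no terminal.

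### Proof of Theorem 3

Given $\varphi$, place $H$, $U_0$ and $Z$ in $O_k$, with $k=O(m)$, as in Corollary 2. Substitute a gadget for every vertex outside $H$:

- For each $z\in Z$ use a copy of $X$. Join its terminal $y_0$ to the unique neighbour of $z$ in $H$, which lies in $U_0$ (Lemma 8).
- For every other vertex use a copy of $Y$.

The result $G'$ is a Barnette graph on $O(m^2)$ vertices. Let $U'$ be the union of $U_0$ and all copies of $U_X$ and $U_Y$.

Consider the edges of $G'$ that lie neither inside $H$ nor inside a gadget. Since no terminal is in $U'$, such an edge meets $U'$ only if it joins $U_0$ to the terminal $y_0$ of a copy of $X$. Each of these terminals has exactly one such edge. By Lemma 7(b), (X1) and (Y1), the set $U'$ is therefore independent, and every other vertex has one or two neighbours in it.

A witness for $(H,U_0)$ extends to a witness for $(G',U')$ by adding the sets in (X2) and (Y2). These contain no terminals, so independence is preserved.

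Conversely, let $I$ be a witness for $(G',U')$. In each copy of $X$, all neighbours of $U_X$ lie inside that copy. So $I$ restricts to a witness there, and by (X3) it avoids $y_0$. Hence every vertex of $U_0$ has a neighbour in $I\cap V(H)$, which is a witness for $(H,U_0)$.

By Lemmas 5 and 7, $(G',U')$ is a yes-instance exactly when $\varphi$ is satisfiable. Since $G'$ has $O(m^2)$ vertices, the ETH bound follows as well. ∎

## 6. The approximation threshold

**Proof of Theorem 4.**

*Algorithm.* Extend each colour class to a maximal independent set and take its complement. Every non-isolated vertex has a neighbour in some colour class, so it lies in one of these $k$ minimal vertex covers. Isolated vertices lie in no minimal vertex cover. The best of the $k$ covers is therefore a $k$-approximation. For $k=2$ this is the argument of [4].

*Construction.* By the PCP theorem [1], there is $\theta\in(0,1)$ for which it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least a $\theta$-fraction of the clauses. We amplify this gap by a direct product.

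Let the clauses be $C_1,\dots,C_m$. Fix a positive integer $t$ and put $\eta=(1-\theta/2)^t$. For each $i\in[k]$ create two vertex sets.

- $U_i$ has a vertex $u_{i,\tau}$ for each $\tau\in[m]^t$.
- $A_i$ has a vertex $(i,\tau,\sigma)$ for each $\tau\in[m]^t$ and each tuple $\sigma=(\sigma_1,\dots,\sigma_t)$, where $\sigma_h$ is an assignment to the variables of $C_{\tau_h}$ that satisfies it.

Say that $(i,\tau,\sigma)$ *asserts* $x=b$ if some $\sigma_h$ assigns $b$ to $x$. Join $u_{i,\tau}$ to every vertex $(i,\tau,\sigma)$. For $i\ne j$, join a vertex of $A_i$ to a vertex of $A_j$ if they assert opposite values for some variable. Put $U=\bigcup_iU_i$.

The graph has polynomial size. Giving $A_i$ colour $i$ and $U_i$ colour $i+1$ modulo $k$ is a proper $k$-colouring.

*Satisfiable formulas.* For every $i$ and $\tau$, select the vertex $(i,\tau,\sigma)$ given by one fixed satisfying assignment. These vertices form a witness, so the optimum is $km^t$.

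*Formulas far from satisfiable.* Let $S$ be a minimal vertex cover and $I$ its complement. We claim that at most one index $i$ has $|S\cap U_i|>\eta m^t$. Suppose two indices $i\ne j$ do.

Let $T_i$ be the set of clauses appearing in some tuple $\tau$ with $u_{i,\tau}\in S$. Then $|T_i|^t>\eta m^t$, so $|T_i|>(1-\theta/2)m$. The same holds for $T_j$. Hence $|T_i\cap T_j|>(1-\theta)m$.

Every vertex of $S$ has a neighbour in $I$. So for each variable $x$ of a clause in $T_i\cap T_j$, both $I\cap A_i$ and $I\cap A_j$ assert a value for $x$. Since $I$ is independent, every value asserted for $x$ in the first set equals every value asserted for $x$ in the second. All these values therefore coincide.

Assign to each such $x$ this common value, and assign the remaining variables arbitrarily. On each clause of $T_i\cap T_j$, this assignment agrees with a satisfying assignment $\sigma_h$. It therefore violates fewer than $\theta m$ clauses, a contradiction.

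Thus the optimum is at most $(1+(k-1)\eta)m^t$. The gap between the two cases is at least $k/(1+(k-1)\eta)$, which exceeds $k-\varepsilon$ for a sufficiently large constant $t$. ∎
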